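\documentclass[11pt]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fn}{\mathbb{F}_n}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DHR}{\mathrm{DHR}}
\newcommand{\QCA}{\mathrm{QCA}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}

\title{On the parameterization of categorical duality operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

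\begin{document}

\maketitle

\begin{abstract}
Let $\alpha$ be a quantum cellular automaton on the symmetric subalgebra of a spin or anyon chain with fusion category symmetry. Jones and Yang showed that the duality operators extending $\alpha$ form a simplex, whose vertices are labelled by the simple objects of an invertible bimodule category $\cM_\alpha$. We give a short proof. Duality operators are the normalized positive endomorphisms of a single correspondence, and the isomorphism that defines $\cM_\alpha$ identifies these endomorphisms with functions on its simple objects. The composition law then follows by taking one trace. We also recover the weak integrality of emanant symmetries.
\end{abstract}

\tableofcontents

\section{Introduction}

A fusion category symmetry $\cC$ of an infinite spin chain can be described by the inclusion $B\subseteq A$ of the symmetric operators in the quasi-local algebra \cite{EJ25}. In this lattice version of the SymTFT picture, the bulk is the braided category $\DHR(B)$ of \cite{Jon24}, and the topological boundary is $A$, viewed as a Lagrangian algebra in $\DHR(B)$.

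Kramers--Wannier duality is an example of a quantum cellular automaton (QCA) of $B$ that extends to $A$ only as a quantum channel. Locality preserving channels that extend a QCA of $B$ are called \textit{duality operators}. They were classified by Jones and Yang.

\begin{theorem}[{\cite[Theorem 1.1]{JY26}}]\label{thm:main}
Let $B\subseteq A$ be a physical boundary subalgebra with symmetry category $\cC$, and let $\alpha\in\QCA(B)$.
\begin{enumerate}
\item $\alpha$ determines an invertible $\cC$-$\cC$ bimodule category $\cM_\alpha$.
\item The duality operators $\Psi$ with $\Psi|_B=\alpha$ form a simplex, and there is a bijection $m\mapsto\Phi_m$ from $\Irr(\cM_\alpha)$ to its extreme points.
\end{enumerate}
\end{theorem}

Both here and in \cite{JY26}, the first item amounts to a definition: $\alpha$ acts on $\DHR(B)\cong\cZ(\cC)$, and $\cM_\alpha$ is the bimodule category that \cite{ENO10} attaches to this autoequivalence. The work is in the second item. The proof in \cite{JY26}, which is the only one we know of, has three stages. Complete positivity is first translated, through the cp-multipliers of \cite{JP17}, into positivity in a convolution algebra. Next, all Lagrangian algebras are written out inside a multi-fusion category built from all module categories, and the minimal convolution idempotents are found by extending the graphical calculations of \cite{BJ22}. Finally, the answer is transferred to $\cM_\alpha$ through the bijection between Lagrangian algebras and module categories.

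Our purpose is to give a proof that needs none of these stages. Let $E:A\to B$ be the conditional expectation and $X_\alpha$ the GNS correspondence of $\alpha\circ E$. We show that
\[
\{\alpha\text{-bimodular maps }A\to A\}\ \cong\ \End_{A\text{-}A}(X_\alpha)\ \cong\ \End(\id_{\cM_\alpha})\ =\ \C^{\Irr(\cM_\alpha)}.
\]
The first identification takes a matrix coefficient, and it matches completely positive maps with positive operators (Lemma \ref{lem:positive}). The second is an isomorphism of algebras, which we read off from the definition of $\cM_\alpha$ (Lemma \ref{lem:diagonal}). So the completely positive maps form an orthant, and the unital ones form a simplex. We never need a model for the twisted Lagrangian algebra, a formula for the idempotents, a quantum dimension, or a unitary structure on $\cM_\alpha$. We also check that all these channels preserve locality (Lemma \ref{lem:local}), a point left implicit in \cite{JY26}.

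Both identifications have antecedents. The first is a finite index form of the Radon--Nikodym theorem of Arveson and Paschke \cite{Arv69,Pas73}, an idea used for symmetry channels of conformal nets and subfactors in \cite{Bis17,BDG21}. For $\alpha=\id$, the second is Shimizu's description of the central elements of the adjoint algebra \cite[\S3.3]{Shi17}. He treats adjoint algebras of module categories in \cite{Shi20}. Closely related classifications of phase boundaries are in \cite{BKLR16,BR16}. What we add is the observation that the two ideas fit together directly, through the isomorphism defining $\cM_\alpha$.

Duality operators are also studied as symmetries whose fusion rules mix with translation \cite{SSS24}; see \cite{Ina26,WIS26,SS26} for recent work in other frameworks. Our description gives a short derivation of these fusion rules as well. The following is the precise form of \cite[Theorem 1.2]{JY26} given in Section 3.3 of that paper.

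\begin{theorem}\label{thm:fusion}
Let $\pi:\Fn\to\QCA(B)$ send the free generators to the restrictions of $n$ duality operators. Then $\cC\#\Fn=\bigoplus_{g\in\Fn}\cM_{\pi(g)}$ is canonically a graded extension of $\cC$, and for any two of its simple objects $\ell,m$,
\[
\Phi_\ell\circ\Phi_m=\sum_{z}\frac{d_z}{d_\ell\, d_m}N^z_{\ell m}\,\Phi_z .
\]
Hence $[m]\mapsto d_m\Phi_m$ presents the span of the duality operators over $\pi(\Fn)$ as a quotient of the fusion algebra of $\cC\#\Fn$.
\end{theorem}

Jones and Yang also assert that a fusion category $\cX$ reached from these operators by renormalization is a quotient of $\cC\#\Fn$. The flow is not defined mathematically, so we treat this assertion as physical input. We call $\cX$ \textit{emanant} if there is a tensor functor $Q:\cC\#\Fn\to\cX$ such that every object of $\cX$ is a summand of one in the image.

\begin{corollary}[{\cite[Corollary 1.3]{JY26}}]\label{cor:integral}
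If $A\cong\bigotimes_\Z M_q(\C)$, then every emanant fusion category is weakly integral.
\end{corollary}

Section \ref{sec:setting} recalls the setting and states the standard facts that we use. Theorem \ref{thm:main} is proved in Sections \ref{sec:maps} and \ref{sec:param}. Theorem \ref{thm:fusion} and its corollary are proved in Section \ref{sec:universal}.

\section{Fusion category symmetry in infinite volume}\label{sec:setting}

Nothing in this section is new. We suppress associators, and write $\Irr$ for a set of representatives of the simple objects.

\subsection{Physical boundary subalgebras}

A \textit{quasi-local algebra} over $\Z$ is a unital C$^*$-algebra $A$ with an increasing family of unital subalgebras $A_I$, indexed by finite intervals, which have dense union and commute for disjoint intervals. Write $I^{+t}$ for the $t$-neighborhood of $I$, and $A_{I^c}$ for the algebra generated by the $A_J$ with $J\cap I=\varnothing$. Our quasi-local algebras satisfy \textit{weak Haag duality}: for some $t$, we have $A_{I^c}'\cap A\subseteq A_{I^{+t}}$ for all $I$.

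Let $B$ be a quasi-local algebra and $Z$ a $B$-$B$ correspondence. A \textit{basis} of $Z$ is a finite family $\{u_i\}$ with $\xi=\sum_i u_i\langle u_i|\xi\rangle$ for all $\xi\in Z$. It is \textit{localized} in $I$ if each $u_i$ commutes with $B_{I^c}$. The category $\DHR(B)$ consists of the correspondences that have a basis localized in every sufficiently long interval.\footnote{The definition in \cite{JY26} uses finitely many localized generators $\xi_i$ in place of a basis. Given these, $S=\sum_i|\xi_i\rangle\langle\xi_i|$ is invertible and commutes with $B_{I^c}$, so $\{S^{-1/2}\xi_i\}$ is a localized basis.} Weak Haag duality provides it with a braiding \cite{Jon24}. The braiding sends $u_i\otimes v_j$ to $v_j\otimes u_i$ whenever the two bases are localized in intervals that lie in a prescribed order and more than a fixed distance apart.

\begin{defn}[\cite{EJ25,JY26}]
A unital subalgebra $B\subseteq A$, quasi-local for $B_I=B\cap A_I$, is a \textit{physical boundary subalgebra} if there is a conditional expectation $E:A\to B$ such that $A$, with inner product $E(a^*a')$, is a Lagrangian Q-system in $\DHR(B)$.
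\end{defn}

In particular $B'\cap A=\C$, and the multiplication of $A$ is invariant under the braiding.

\subsection{The symmetry category}

The \textit{symmetry category} $\cC$ is the category of right $A$-modules in $\DHR(B)$. The braiding makes its objects into $A$-$A$ correspondences, and $\cC$ is a unitary fusion category with product $\otimes=\boxtimes_A$ and unit $\one=A$. The free module functor $F(Z)=Z\boxtimes_BA$ is monoidal and satisfies $F(Z)\otimes y=Z\boxtimes_By$. It comes with half-braidings $e_{Z,y}:F(Z)\otimes y\to y\otimes F(Z)$. Since $A$ is Lagrangian, these identify $\DHR(B)$ with $\cZ(\cC)$, and $F$ with the forgetful functor \cite{DMNO13,EJ25}.

Let $\epsilon:F(A)=A\boxtimes_BA\to\one$ be multiplication. By associativity, it is a morphism of algebras in $\cC$. Put $r_x=(1_x\otimes\epsilon)\,e_{A,x}:F(A)\otimes x\to x$. The hexagon axiom gives
\begin{equation}\label{eq:hexagon}
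r_{y\otimes x}=(1_y\otimes r_x)(e_{A,y}\otimes1_x).
\end{equation}
The map $f\mapsto\epsilon\circ F(f)$ is a bijection $\Hom(Z,A)\to\Hom(F(Z),\one)$, so $A$ is the object induced from $\one$ by the right adjoint of $F$. The usual formula for induction says that $F(A)=\bigoplus_{x\in\Irr(\cC)}x\otimes x^*$, where for simple $x$ the map $r_x$ is the projection onto $x\otimes x^*$ followed by evaluation \cite{DS07}, \cite[\S3.2]{Shi17}. By Frobenius reciprocity, for objects $m,m'$ of any right $\cC$-module category we get a bijection
\begin{equation}\label{eq:components}
\begin{gathered}
\Hom(m,m'\otimes F(A))\ \cong\ \{\theta^x:m\otimes x\to m'\otimes x,\text{ natural in }x\in\cC\},\\
\theta^x=(1_{m'}\otimes r_x)(\theta\otimes1_x).
\end{gathered}
\end{equation}
We call the $\theta^x$ the \textit{components} of $\theta$.\footnote{The formula for induction is quickly checked in these terms. Define $r_x$ and components for $K=\bigoplus x\otimes x^*$ as above, and give $K$ the half-braiding with components $e_y^x=r_{y\otimes x}$. A morphism $f:F(Z)\to K$ is central exactly when $f^{y\otimes x}=(1_y\otimes f^x)(e_{Z,y}\otimes1_x)$. These equations have exactly one solution for each $f^\one:F(Z)\to\one$. So $(K,r_\one)$ has the same universal property as $(A,\epsilon)$.}

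\subsection{The bimodule category of a QCA}

The group $\QCA(B)$ consists of the $*$-automorphisms $\alpha$ for which there is an $s$ with $\alpha^{\pm1}(B_I)\subseteq B_{I^{+s}}$ for all $I$. Given $Z\in\DHR(B)$, let $Z^\alpha$ be the same space, with $B$ acting on both sides through $\alpha^{-1}$ and with inner product $\alpha(\langle\,\cdot\,|\,\cdot\,\rangle)$. Leaving intertwiners unchanged as maps, we obtain a braided autoequivalence $\widetilde\alpha$ of $\DHR(B)$ \cite[Theorem B]{Jon24}. Note that $(Z^\beta)^\alpha=Z^{\alpha\beta}$.

By \cite[Theorem 1.1]{ENO10}, the categorical group of invertible $\cC$-$\cC$ bimodule categories is equivalent to that of braided autoequivalences of $\cZ(\cC)$. The equivalence sends a bimodule category to the autoequivalence that compares the left and right actions of $\cZ(\cC)$ on it. Thus the following pair exists and is unique up to equivalence.

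\begin{defn}\label{def:M}
$\cM_\alpha$ is the invertible $\cC$-$\cC$ bimodule category equipped with isomorphisms
\[
\sigma_{Z,m}:F(Z^\alpha)\otimes m\longrightarrow m\otimes F(Z)
\]
of bimodule functors of $m\in\cM_\alpha$, natural and monoidal in $Z\in\DHR(B)$.
\end{defn}

The other common convention gives the opposite category, which has the same simple objects. We use three parts of the definition. They express invertibility \cite[Proposition 4.2]{ENO10}, compatibility with the right action, and monoidality.
\begin{itemize}
\item[(M1)] $c\mapsto c\otimes-$ is an equivalence from $\cC$ to the right $\cC$-module endofunctors of $\cM_\alpha$.
\item[(M2)] $\sigma_{Z,m\otimes y}=(1_m\otimes e_{Z,y})(\sigma_{Z,m}\otimes1_y)$ for $y\in\cC$.
\item[(M3)] $\sigma_{Z\boxtimes W,m}=(\sigma_{Z,m}\otimes1)(1\otimes\sigma_{W,m})$.
\end{itemize}

\section{Duality operators}

Fix a physical boundary subalgebra $B\subseteq A$.

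\begin{defn}[\cite{JY26}]
A \textit{duality operator} is a completely positive (cp) map $\Psi:A\to A$ that restricts to a $*$-automorphism of $B$ and has \textit{bounded spread}: for some $R$, we have $\Psi(A_I)\subseteq A_{I^{+R}}$ for all intervals $I$.
\end{defn}

The restriction $\alpha=\Psi|_B$ is a QCA. Indeed, $\alpha^{-1}(B_I)$ commutes with $B_{(I^{+R})^c}$, so weak Haag duality bounds the spread of $\alpha^{-1}$.

Now fix $\alpha\in\QCA(B)$. Call a linear map $\Psi:A\to A$ \textit{$\alpha$-bimodular} if
\[
\Psi(bab')=\alpha(b)\Psi(a)\alpha(b')\qquad(a\in A,\ b,b'\in B).
\]
These maps are the morphisms $A^\alpha\to A$ of $\DHR(B)$. By Choi's theorem on multiplicative domains \cite{Cho74}, a cp map restricts to $\alpha$ if and only if it is unital and $\alpha$-bimodular.

\subsection{Bimodule maps, locality and positivity}\label{sec:maps}

\begin{lemma}\label{lem:local}
Every $\alpha$-bimodular map $\Psi$ has bounded spread.
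\end{lemma}

\begin{proof}
Put $\widehat A_I=B_{I^c}'\cap A\supseteq A_I$. Fix a large $t$, and let $I,J$ have length at least $t$ and distance greater than $t$. Choose bases $\{u_i\}\subseteq\widehat A_I$ and $\{v_j\}\subseteq\widehat A_J$ of $A$. Multiplication is invariant under the braiding, so $u_iv_j=v_ju_i$. Each $a\in\widehat A_I$ equals $\sum_iu_iE(u_i^*a)$, with coefficients in $B_{I^c}'\cap B\subseteq B_{I^{+t}}$, and these coefficients commute with $\widehat A_J$. The same holds with $I$ and $J$ exchanged. Hence $\widehat A_I$ commutes with $\widehat A_J\supseteq A_J$, and weak Haag duality gives $\widehat A_I\subseteq A_{I^{+2t}}$.

Let $s\ge t$ bound the spread of $\alpha^{-1}$, and let $I$ be any interval. For $a\in A_I$ and $b\in B_{(I^{+s})^c}$ we have $[b,\Psi(a)]=\Psi([\alpha^{-1}(b),a])=0$. So $\Psi(a)\in\widehat A_{I^{+s}}\subseteq A_{I^{+(s+2t)}}$.
\end{proof}

Let $X_\alpha=F(A^\alpha)=A^\alpha\boxtimes_BA$. We make it an $A$-$A$ correspondence by letting $A$ multiply the first factor on the left; this is not the left action supplied by the braiding. The vector $\Omega=1\otimes1$ generates $X_\alpha$, and
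\[
b\,\Omega=\Omega\,\alpha(b),\qquad\langle a\Omega w\,|\,a'\Omega w'\rangle=w^*\,\alpha(E(a^*a'))\,w'\qquad(b\in B,\ a,a',w,w'\in A).
\]
If $\{u_i\}$ is a basis of $A$ over $B$, then $\xi=\sum_iu_i\Omega\langle u_i\Omega|\xi\rangle$ holds in the algebraic tensor product over $B$. So no quotient or completion is needed, and all right module endomorphisms are adjointable. Thus the bimodule endomorphisms form a C$^*$-algebra
\[
H_\alpha=\End_{A\text{-}A}(X_\alpha).
\]

\begin{lemma}\label{lem:positive}
The formula $\Psi_T(a)=\langle\Omega\,|\,T(a\Omega)\rangle$ defines a linear bijection $T\mapsto\Psi_T$ from $H_\alpha$ to the $\alpha$-bimodular maps. The map $\Psi_T$ is cp if and only if $T\ge0$.
\end{lemma}

\begin{proof}
The map $\Psi=\Psi_T$ is $\alpha$-bimodular because $b\Omega=\Omega\alpha(b)$. It determines $T$, since
\begin{equation}\label{eq:form}
\langle a\Omega w\,|\,T(a'\Omega w')\rangle=w^*\,\Psi(a^*a')\,w'.
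\end{equation}
Conversely, if $\Psi$ is $\alpha$-bimodular, then $T(a'\Omega w')=\sum_iu_i\Omega\,\Psi(u_i^*a')w'$ is a well defined right module map. It satisfies \eqref{eq:form} because $\sum_iE(a^*u_i)u_i^*=a^*$. By \eqref{eq:form}, it commutes with the left action and $\Psi_T=\Psi$.

An adjointable operator $T$ is positive exactly when $\langle\xi|T\xi\rangle\ge0$ for all $\xi$ \cite[Lemma 4.1]{Lan95}. By \eqref{eq:form}, this says that $\sum_{j,k}w_j^*\Psi(a_j^*a_k)w_k\ge0$ for all finite families $a_j,w_j\in A$, which is complete positivity \cite[\S5]{Pas73}.
\end{proof}

\subsection{Parameterizing duality operators}\label{sec:param}

It remains to compute the algebra $H_\alpha$. As the image of the algebra $A^\alpha$ under $F$, the object $X_\alpha$ is an algebra in $\cC$. Its unit is $\iota:w\mapsto\Omega w$. Its multiplication $\mu$, defined on $X_\alpha\otimes X_\alpha=A^\alpha\boxtimes_BX_\alpha$, is the left action used above. So $H_\alpha$ consists of the endomorphisms of $X_\alpha$ as a left module over itself. As for any algebra, these are the right multiplications. That is,
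\begin{equation}\label{eq:regular}
H_\alpha^{\mathrm{op}}\cong\Hom_\cC(\one,X_\alpha),\qquad T\mapsto T\circ\iota,
\end{equation}
where the product on the right is $h\cdot h'=\mu(h\otimes h')$.

For $m\in\cM_\alpha$ and $h:\one\to X_\alpha$, define
\[
\rho_m=(1_m\otimes\epsilon)\,\sigma_{A,m}:X_\alpha\otimes m\to m,\qquad\eta(h)_m=\rho_m(h\otimes1_m)\in\End(m).
\]

\begin{lemma}\label{lem:diagonal}
The map $\eta:\Hom_\cC(\one,X_\alpha)\to\End(\id_{\cM_\alpha})=\C^{\Irr(\cM_\alpha)}$ is an isomorphism of algebras.
\end{lemma}

\begin{proof}
Since $\sigma$ is natural in $Z$ and $\epsilon$ is a morphism of algebras, (M3) gives
\[
\rho_m(\mu\otimes1_m)=(1_m\otimes\epsilon\otimes\epsilon)\,\sigma_{A\boxtimes A,m}=\rho_m(1\otimes\rho_m).
\]
Composing with $h\otimes h'\otimes1_m$ shows that $\eta$ is multiplicative.

Put $\theta_m=\sigma_{A,m}(h\otimes1_m)$. By (M1), the families $(h\otimes1_m)_m$ are exactly the right module transformations $\id\Rightarrow X_\alpha\otimes-$, each occurring once. So by (M2), $h\mapsto\theta$ is a bijection onto the natural families $\theta_m:m\to m\otimes F(A)$ that satisfy
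\[
\theta_{m\otimes y}=(1_m\otimes e_{A,y})(\theta_m\otimes1_y)\qquad(y\in\cC).
\]
Now pass to components \eqref{eq:components}. We get families $\theta^x_m\in\End(m\otimes x)$, natural in $m$ and $x$, and by \eqref{eq:hexagon} the condition becomes
\[
\theta^{x}_{m\otimes y}=\theta^{y\otimes x}_m .
\]
Setting $x=\one$ shows that a solution is determined by $\theta^\one\in\End(\id_{\cM_\alpha})$. Conversely, each $\zeta\in\End(\id_{\cM_\alpha})$ gives the solution $\theta^x_m=\zeta_{m\otimes x}$, with $\theta^\one=\zeta$. Since $\theta^\one=\eta(h)$, the map $\eta$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\cM_\alpha$ from Definition \ref{def:M}. By \eqref{eq:regular} and Lemma \ref{lem:diagonal}, the C$^*$-algebra $H_\alpha$ is commutative, and its minimal idempotents form a basis $\{p_m\}_{m\in\Irr(\cM_\alpha)}$. Idempotents in a commutative C$^*$-algebra are self-adjoint, so the positive elements are the non-negative combinations of the $p_m$.

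The element $\kappa_m=\Psi_{p_m}(1)=\langle p_m\Omega|p_m\Omega\rangle$ commutes with $\alpha(B)=B$, so it is a scalar. It is strictly positive because $\Omega$ generates $X_\alpha$. Set $\Phi_m=\kappa_m^{-1}\Psi_{p_m}$. By Lemma \ref{lem:positive}, every $\alpha$-bimodular map is uniquely of the form $\sum_m\lambda_m\Phi_m$, and it is cp exactly when all $\lambda_m\ge0$. It is unital exactly when $\sum_m\lambda_m=1$, and it has bounded spread by Lemma \ref{lem:local}. Hence the duality operators extending $\alpha$ form the simplex with vertices $\Phi_m$.
\end{proof}

\subsection{Universal tensor categories and weak integrality}\label{sec:universal}

We first record how to extract the coefficients $\lambda_m$. For simple $m\in\cM_\alpha$, put
\[
\iota_m=p_m\circ\iota:\one\to X_\alpha,\qquad\varphi_m=\epsilon\circ F(\Phi_m):X_\alpha\to\one .
\]
The $\iota_m$ form a basis of $\Hom(\one,X_\alpha)$, and $\eta(\iota_m)$ is the projection onto $m$-isotypic components. By \eqref{eq:form} we have $\varphi_m(\xi)=\kappa_m^{-1}\langle\Omega|p_m\xi\rangle$, so $\varphi_m\circ\iota_{m'}=\delta_{m,m'}$. Therefore, for $\Psi=\sum_m\lambda_m\Phi_m$ and $h:\one\to X_\alpha$,
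\begin{equation}\label{eq:dual}
\lambda_m=\epsilon\circ F(\Psi)\circ\iota_m,\qquad\eta(h)_m=(\varphi_m\circ h)\,1_m .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fusion}]
\textit{The extension.} This step is the same as in \cite{JY26}. The equivalence of categorical groups identifies $\cM_\alpha\boxtimes_\cC\cM_\beta$ with $\cM_{\alpha\beta}$ in such a way that
\begin{equation}\label{eq:product}
\sigma_{Z,\ell\otimes m}=(1_\ell\otimes\sigma_{Z,m})(\sigma_{Z^\beta,\ell}\otimes1_m).
\end{equation}
This defines a product on $\bigoplus_g\cM_{\pi(g)}$, associative up to isomorphism. The obstruction to the pentagon equation lies in $H^4(\Fn,\C^\times)$, and its solutions up to equivalence form a torsor over $H^3(\Fn,\C^\times)$ \cite[\S8]{ENO10}. (That cocycle computation is written for finite groups, but does not use finiteness.) Both groups vanish, so there is a unique extension. It has duals, because $\cM_{\pi(g)}$ is the category of right module functors $\cM_{\pi(g')}\to\cM_{\pi(gg')}$, and module functors have adjoints.

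Each component has a Frobenius--Perron dimension $d$, which is additive and positive and satisfies $d_{c\otimes m}=d_cd_m$ for $c\in\cC$. These properties determine it up to a scalar, fixed by $d_{m\otimes m'^*}=d_md_{m'}$ \cite[\S2.5]{ENO10}. By this uniqueness, $d_{m\otimes c}/d_m$ is independent of $m$. It is then a positive character of the fusion ring of $\cC$, so it equals $d_c$. Hence $d_{\ell\otimes m}^2=d_{\ell\otimes m\otimes m^*}\,d_\ell=d_\ell^2d_m^2$, and $d$ is multiplicative.

\textit{The fusion rules.} Let $\ell\in\cM_\alpha$, $m\in\cM_\beta$ and $z\in\cM_{\alpha\beta}$ be simple, and let $\lambda$ be the coefficient of $\Phi_z$ in $\Phi_\ell\circ\Phi_m$. By \eqref{eq:dual}, $\lambda=\varphi_\ell\circ F(\widetilde\alpha(\Phi_m))\circ\iota_z$. Put
\[
k=\sigma_{A^\beta,\ell}(\iota_z\otimes1_\ell):\ell\to\ell\otimes X_\beta .
\]
Then
\begin{equation}\label{eq:two}
\lambda\,1_\ell=(1_\ell\otimes\varphi_m)\,k,\qquad\eta(\iota_z)_{\ell\otimes m}=(1_\ell\otimes\rho_m)(k\otimes1_m).
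\end{equation}
The first identity follows from \eqref{eq:dual} and the naturality of $\sigma$ in $Z$, and the second from \eqref{eq:product}.

Tensor the second identity with $\ell^*$ on the left and $m^*$ on the right. It becomes an identity in $\cC$, where we can take the spherical trace. The left side is an idempotent with trace $d_\ell\,N^z_{\ell m}d_z\,d_m$. On the right side, we trace over $m\otimes m^*$ first. The partial trace of $\rho_m\otimes1_{m^*}$ is a morphism $X_\beta\to\one$, and its composite with any $h:\one\to X_\beta$ is
\[
\operatorname{tr}\bigl(\eta(h)_m\otimes1_{m^*}\bigr)=d_m^2\,\varphi_m\circ h .
\]
By semisimplicity, this partial trace is $d_m^2\varphi_m$. The first identity in \eqref{eq:two} now shows that the right side has trace $d_\ell^2d_m^2\lambda$. Thus $\lambda=N^z_{\ell m}d_z/(d_\ell d_m)$.
\end{proof}

For the corollary we follow \cite{JY26}, and include proofs of the two facts quoted there. The first is the $K$-theory obstruction of \cite{EJ25}. Recall that $d$ is the only character of a fusion ring that is positive on simple objects, and that its values are algebraic integers \cite[\S3.3]{EGNO15}.

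\begin{proof}[Proof of Corollary \ref{cor:integral}]
A nonzero $c\in\cC$ is a finitely generated projective right $A$-module, so $-\boxtimes_Ac$ acts on $K_0(A)=\Z[1/q]$ as multiplication by a positive rational number. These numbers form a character. Hence $d_c$ is rational, and so it is an integer.

Let $\cX_0\subseteq\cX$ be the fusion subcategory of summands of objects in $Q(\cC)$, and let $y=\bigoplus_{c\in\Irr(\cC)}Q(c)$. Multiplication by $y$ on the fusion ring of $\cX_0$ has a matrix with positive integer entries. Its Perron--Frobenius eigenvalue $d_y=\sum_cd_c$ is an integer. So the eigenvector $(d_x)_{x\in\Irr(\cX_0)}$, normalized by $d_\one=1$, is rational, and $\cX_0$ is integral.

Every simple $x\in\cX$ is a summand of $Q(m)$ for some simple $m$. Then $x\otimes x^*$ is a summand of $Q(m\otimes m^*)\in\cX_0$, so $d_x^2\in\Z$.
\end{proof}

\subsubsection{Example: Kramers--Wannier duality}

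Let $A=\bigotimes_\Z M_2(\C)$, let $\vartheta$ be the spin flip, and let $B$ be its fixed point algebra, so that $E=\frac12(\id+\vartheta)$. In terms of Pauli operators, the Kramers--Wannier QCA is
\[
\alpha(\mathsf X_j)=\mathsf Z_j\mathsf Z_{j+1},\qquad\alpha(\mathsf Z_j\mathsf Z_{j+1})=\mathsf X_{j+1}.
\]
Here $\DHR(B)$ is the toric code category, and $\widetilde\alpha$ exchanges its bosons $\mathsf e$ and $\mathsf m$ \cite{EJ25}. The objects $A=1\oplus\mathsf e$ and $A^\alpha=1\oplus\mathsf m$ share only the unit, so $H_\alpha=\C$. Hence $\cM_\alpha$ has a single simple object $\mathsf D$, and $\Phi_{\mathsf D}=\alpha\circ E$ is the only duality operator extending $\alpha$. If $\tau$ is translation by one site, then $\Phi_{\mathsf D}^2=\frac12(\tau+\tau\vartheta)$. This is the formula of Theorem \ref{thm:fusion} with $d_{\mathsf D}=\sqrt2$.

\end{document}
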